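\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\G}{{\bf G}}
\newcommand{\T}{{\bf T}}
\newcommand{\bt}{{\bf t}}
\newcommand{\ke}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{{\bf 1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\Mbar}{\overline M}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
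\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}
\title[Analytic wall-crossing and mirror maps]{Analytic wall-crossing in equivariant quasimap theory and convergence of mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus zero wall-crossing formula of Ciocan-Fontanine and Kim is known as an identity of formal series. We prove that it is an identity of analytic functions. This holds for every stability parameter $\ke$ and every nonsingular GIT target, compact or not, equivariantly for any torus action with proper fixed locus. In particular the equivariant mirror map converges even when the $I$-function diverges. The quasimap potentials of all genera converge on a common domain. For small $\ke>0$ its radius is at least a constant times $\ke^\nu$, where $\nu$ measures the failure of semi-positivity, and this exponent is optimal. Thus the radius can tend to zero with $\ke$, although it is always positive at $\ke=0+$.
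\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let a reductive group $\G$ act on an affine variety $W$ with lci singularities. Let $X=W/\!\!/_\theta\G$ be a GIT quotient such that $W^{ss}=W^s$ is nonempty and smooth, with free $\G$-action. Let a torus $\T=(\CC^*)^r$ act on $W$, commuting with $\G$, so that $X^\T$ is proper. We call these data a \emph{target}.

Ciocan-Fontanine, Kim and Maulik \cite{CKM} attach to a target a curve counting theory for each rational $\ke>0$, and a limiting theory for $\ke=0+$. The range $\ke>1$, denoted $\ke=\infty$, gives Gromov-Witten theory. The invariants are rational functions of $\lambda\in\mathrm{Lie}\,\T$. We write
$$\lan\ \cdots\ran^\ke_g=\sum_\beta q^\beta\lan\ \cdots\ran^\ke_{g,n,\beta},$$
with unstable terms equal to zero. For dual bases $\{\gamma_i\},\{\gamma^i\}$ of the localized equivariant cohomology of $X$, and $\bt=\sum t_i\gamma_i$, put
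\begin{align*}
S^\ke_\bt(z)(\gamma)&=\gamma+\sum_{i,m}\frac{\gamma_i}{m!}\Big\lan\frac{\gamma^i}{z-\psi},\gamma,\bt^{\otimes m}\Big\ran^\ke_0,\\
\tau^\ke(\bt)&=\sum_{i,m}\frac{\gamma_i}{m!}\lan\gamma^i,\one,\bt^{\otimes m}\ran^\ke_0=\bt+O(q).
\end{align*}
The series $\tau^\ke$ is the generalized mirror map. Ciocan-Fontanine and Kim conjectured that
\begin{equation}\label{CKconj}
S^\infty_{\tau^\ke(\bt)}(z)(\one)=S^\ke_\bt(z)(\one)
\end{equation}
for all targets, and proved it when $X^\T$ is finite \cite[Conjecture 1.2.1, Theorem 1.2.2]{CK}. The general case follows from a theorem of Zhou \cite{Zh}.

These results concern formal series. They do not say whether the two sides of \eqref{CKconj} are functions, or whether the mirror map is a map. We settle these questions for all targets.

\subsection{Analytic wall-crossing}
Write $d(\beta)=\beta(L_\theta)$ for the degree, and $I=\sum q^\beta I_\beta(z)$ for the small $I$-function. Let $\nu\ge0$ be the least number such that
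$$\beta(\det T_W)\ge-\nu\,d(\beta)\quad\text{whenever } I_\beta\ne0.$$
It is finite by Lemma \ref{Ibound}, and it vanishes for semi-positive targets. Set
$$\delta_\ke=\begin{cases}\ke^\nu,&\ke\in\mathbb Q,\ 0<\ke\le1,\\ 1,&\ke=0+\ \text{ or }\ \ke>1.\end{cases}$$
If $X$ is projective, let $\mathfrak t^\circ=\mathrm{Lie}\,\T$. Otherwise let $\mathfrak t^\circ$ be the set where no normal weight of $X^\T$ vanishes. Fix a compact set $\Omega\subset\mathfrak t^\circ$. Convergence will mean absolute convergence, uniform in $\lambda\in\Omega$; see \S\ref{norms}.

\begin{Thm}\label{Main}
For every target there is $\rho>0$ such that, for all $\ke\ge0+$, the following hold on the domain $|q|\le\rho\,\delta_\ke$, $|\bt|\le\rho$.

$(i)$ The series $\tau^\ke$ converges, and $\bt\mapsto\tau^\ke(\bt)$ is biholomorphic onto its image.

$(ii)$ The series $S^\ke_\bt(z)$ and $S^\infty_{\tau^\ke(\bt)}(z)$ converge to the same operator. It is meromorphic in $z\in\PP^1\setminus\{0\}$. Its poles are among the points $(w-w')/m$, where $m\ge1$ and $w,w'$ are weights of $\cO(\theta)$ on $X^\T$.
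\end{Thm}

The factor $\delta_\ke$ tends to zero with $\ke$ when $\nu>0$, but equals $1$ at $\ke=0+$. This jump really occurs.

\begin{Thm}\label{Sharp}
Every integer $\nu\ge1$ occurs for a toric target with two fixed points which has the following property. Given $\rho>0$ and $\Omega$ with nonempty interior, there is a constant $C$ such that, for all small $\ke>0$, convergence of $\tau^\ke$ on $|q|\le\rho_1$, $|\bt|\le\rho$ implies $\rho_1\le C\ke^\nu$.
\end{Thm}

\subsection{Higher genus}
Theorem \ref{Main} rests on an estimate which holds in every genus.

\begin{Thm}\label{Estimate}
For every target there are constants $C$ and $C_g$, with $C$ independent of $g$, such that
$$\sum_{d(\beta)=d}\big|\lan\gamma_{i_1}\psi^{a_1},\dots,\gamma_{i_n}\psi^{a_n}\ran^\ke_{g,n,\beta}\big|\le C_g\,C^{\,n+d+\sum a_j}\,\delta_\ke^{-d}\,n!$$
for all $\ke\ge0+$, $2g+n\ge2$, $d\ge0$, $a_j\ge0$ and $\lambda\in\Omega$.
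\end{Thm}

Hence the equivariant potentials of all genera converge on one domain $|q|\le\rho\delta_\ke$, $|\bt|\le\rho$, where in genus zero we omit the terms of degree at most one in $\bt$. This applies for instance to the local targets and the Nakajima quiver varieties of \cite[\S2.8]{CK}.

\subsection{Earlier work}
Iritani \cite{I1} showed that a divergent $I$-function is compatible with convergent quantum cohomology, for toric varieties and for the ambient part of projective complete intersections. The type of coefficient bound used in \S\ref{cancel} comes from his paper. Coates and Iritani \cite{CI} passed from genus zero to all genera in the semisimple case. Zinger \cite{Zi} conjectured exponential bounds for non-equivariant invariants and proved them for projective spaces. For an arbitrary projective manifold, McLean \cite{Mc} bounded the non-equivariant primary genus zero invariants by a factorial in the degree.

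The results closest to ours are those of Iritani \cite{I2} and Milanov \cite{Mi}; see also \cite{LLYZ} for flag varieties. They prove convergence of equivariant Gromov-Witten theory, in all genera and in genus zero respectively, for projective manifolds with isolated fixed points and isolated one-dimensional orbits. We need neither isolation hypothesis nor compactness, and we treat all $\ke$.

\subsection{Method}
There are two steps. In \S\ref{GW} we bound equivariant Gromov-Witten invariants. As in \cite{Mc}, we start from Siebert's expression for the virtual class by Segre classes. We then compare the intrinsic normal cone with a normal cone in a projective bundle over $\Mbar_{g,n+3d}$, where a B\'ezout inequality applies.

The second step, in \S\ref{nearzero}, reaches $\ke=0+$. Zhou's formula cannot be estimated term by term, because equivariantly a single term may diverge (Remark \ref{diverge}). We use instead that $(S^\infty_0)^{-1}I$ has no poles at $z\ne0,\infty$. For real $\lambda$ both factors have only real poles, and they can be estimated on a non-real arc of radius $1/d$. Polynomiality then extends the estimate to the whole circle and to complex $\lambda$.

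\subsection{Further directions}
We do not treat orbifold targets, and we do not determine the growth of $C_g$. Nor do we treat the twisted theories of \cite{CK} as such. The zero loci and local targets for which they are used there are targets in their own right, so the theorems apply to them.

\section{Quasimap invariants and formal wall-crossing}

\subsection{Conventions}
We work over $\CC$ and refer to \cite{CKM,CK} for the foundations. Curve classes are measured by $(\G\times\T)$-linearized line bundles. A nonzero effective class has $d(\beta)\ge1$. The quasimap spaces are proper over the affine quotient, so their evaluation maps are proper.

If $X$ is projective, $\{\gamma_i\}$ will be a homogeneous basis of the free module $H^*_\T(X)$. Otherwise it will be the push-forward of a homogeneous basis of $H^*(X^\T)$. In both cases the $\gamma_i$ have compact support, and the matrix $(\int\gamma_i\gamma_j)$ is invertible on $\mathfrak t^\circ$. So a class in $H^*_\T(X)$ pairs with $\gamma_i$ to a polynomial in $\lambda$, and its coordinates are regular on $\mathfrak t^\circ$. The finitely many odd variables $t_i$ anticommute and play no role in convergence. We suppress the signs they cause.

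\subsection{Norms}\label{norms}
Fix a norm on $\bigoplus\CC\gamma_i$. For a series $f=\sum f_\beta q^\beta$ of scalars, vectors or operators, evaluated at a point $\lambda$, put
$$\|f\|_d=\sum_{d(\beta)=d}\|f_\beta\|.$$
A series $\sum f_{\beta,m}q^\beta\bt^m$ \emph{converges} on $|q|\le\rho_1$, $|\bt|\le\rho_2$ if $\sum\|f_{\beta,m}\|\rho_1^{d(\beta)}\rho_2^{|m|}$ converges uniformly in $\lambda$. It can then be evaluated at any multiplicative specialization with $|q^\beta|\le\rho_1^{d(\beta)}$.

The letter $C$ denotes a constant depending only on the target and on fixed choices such as $\Omega$. It may change from line to line. A constant $C_g$ may also depend on $g$.

We will use the \emph{Bernstein-Walsh inequality}. For a polynomial of degree at most $m$, the maximum on a fixed compact set is at most $C^m$ times the maximum on a fixed real cube. In one variable the cube may be replaced by a fixed circular arc. By applying linear functionals, the same holds for polynomials with values in any normed space.

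\subsection{The formal identities}
Rational functions of $z$ are expanded at $z=\infty$, and $[\ ]_+$ denotes the polynomial part. Put
$$\mu^\ke(z)=\sum_{0<d(\beta)\le1/\ke}q^\beta\,[zI_\beta(z)]_+ .$$

\begin{Thm}[{Zhou \cite[Theorem 1.11.1, Corollary 1.11.3]{Zh}}]\label{Zhou}
For $2g+n\ge2$ and cohomology valued polynomials $u_j$,
$$\lan u_1(\psi),\dots,u_n(\psi)\ran^\ke_g=\sum_{k\ge0}\frac1{k!}\lan u_1(\psi),\dots,u_n(\psi),\mu^\ke(-\psi)^{\otimes k}\ran^\infty_g .$$
\end{Thm}

In \cite{Zh} the invariants take values in the Borel-Moore homology of the affine quotient. The equivariant form (cf.\ \cite{GZZ}) follows by applying the theorem to the affine $\G$-varieties $W\times_\T Q^r$. Here $Q=\{\sum_{i=0}^Ma_ib_i=1\}$, the group $\CC^*$ acts on $(a,b)$ with weights $(1,-1)$, and $M$ is large.

The constitutive relation of Dijkgraaf and Witten \cite{DW} says that genus zero two-point Gromov-Witten functions at a descendant point $\mathbf u$ equal those at the primary point $\sum_{i,m}\frac{\gamma_i}{m!}\lan\gamma^i,\one,\mathbf u^{\otimes m}\ran_0^\infty$. Taking $\mathbf u=\bt+\mu^\ke(-\psi)$ gives the formal identity
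\begin{equation}\label{formal}
S^\ke_\bt(z)=S^\infty_{\tau^\ke(\bt)}(z).
\end{equation}
The big $J$-functions satisfy $zJ^\ke=z\one+\bt+\mu^\ke(z)+O(1/z)$ and $J^{0+}|_{\bt=0}=I$. By \cite[Theorem 5.4.1]{CK} and \eqref{formal},
\begin{equation}\label{Birkhoff}
J^\ke=S^\infty_{\tau^\ke(\bt)}(z)(P^\ke),
\end{equation}
where each $(q,\bt)$-coefficient of $P^\ke$ is a polynomial in $z$.

We also need standard facts of Gromov-Witten theory. Let $h=c_1^\T(\cO(\theta))$, let $*_\bt$ be the quantum product, and let $\partial q^\beta=d(\beta)q^\beta$. Then
\begin{equation}\label{QDE}
z\partial_{t_i}S^\infty_\bt=S^\infty_\bt\circ(\gamma_i*_\bt),\qquad z\,\partial S^\infty_0=S^\infty_0\circ(h*_0)-h\,S^\infty_0 .
\end{equation}
Put $R(z)=S^\infty_0(z)^{-1}$. For $2g-2+n>0$, let $\bar\psi_j$ be the cotangent classes pulled back from $\Mbar_{g,n}$. The theorem of Kontsevich and Manin (\cite{KM}, \cite[Appendix 2]{CG}) states that
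\begin{equation}\label{ancestor}
\lan u_1(-\psi),\dots,u_n(-\psi)\ran^\infty_g=\lan[Ru_1]_+(-\bar\psi),\dots,[Ru_n]_+(-\bar\psi)\ran^\infty_g .
\end{equation}

\section{Positivity}
In this section $V$ is a projective variety, or an integral Deligne-Mumford stack with projective coarse space. An \emph{alteration} is a generically finite surjection from a projective variety. We often use the same letter for a line bundle and its first Chern class.

\subsection{Pseudoeffective classes}
For classes in $H_*(V,\RR)$, write $\alpha\preceq\alpha'$ if $\alpha'-\alpha$ is a limit of effective cycles. Proper push-forward preserves this order. A cohomology class is \emph{positive} if cap product with it preserves the order. Nef divisors are positive. If $A_i,A_i'$ are nef and each $A_i'-A_i$ is effective, then changing one factor at a time gives
\begin{equation}\label{telescope}
A_1\cdots A_j\cap[V]\preceq A'_1\cdots A'_j\cap[V].
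\end{equation}

\subsection{Chern classes}
Consider filtered vector bundles in which each graded piece is a globally generated bundle tensored with a nef line bundle. Call a bundle \emph{strongly nef} if, after an alteration, it is a quotient of such a bundle. This implies nefness. It is preserved by pull-backs, direct sums, quotients and nef twists.

\begin{Lemma}\label{Chern}
Let $Q,Q'$ be strongly nef.

$(a)$ The Chern classes of $Q$ are positive.

$(b)$ If some homomorphism $\phi:Q\to Q'$ is generically an isomorphism, then $c(Q)\cap[V]\preceq c(Q')\cap[V]$.
\end{Lemma}

\begin{proof}
$(a)$ After passing to an alteration of a subvariety, it suffices to show $c(Q)\cap[V]\succeq0$ when $Q$ is a quotient of a filtered bundle $\cF$ as above. The quotient defines a section of a Grassmann bundle of $\cF$. When $\cF$ degenerates to $\mathrm{gr}\,\cF$, this section specializes to an effective cycle. Passing to its components, we may assume that $Q$ is a quotient of a direct sum of nef line bundles $A_i$.

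Let $H$ be ample and $m\ge1$. On some finite cover, $H$ has an $m$-th root $H'$ and the ample bundles $A_i\otimes H'$ are globally generated. To construct it, pull back along coordinatewise power maps of projective spaces as in \cite{BG}, and kill torsion line bundles by an \'etale cover. Then $Q\otimes H'$ is globally generated, so its Chern classes are effective. Let $m\to\infty$.

$(b)$ We use MacPherson's graph construction \cite[\S18.1]{F}. The graphs of $x\phi$, $x\in\mathbb A^1$, are sections of a Grassmann bundle of $Q\oplus Q'$. On the section $x=0$ the universal quotient is $Q'$. The limit cycle at $x=\infty$ is effective and contains the section on which the universal quotient is $Q$. Apply $(a)$ to the universal quotient on the remaining components.
\end{proof}

\subsection{Segre classes}
Call a coherent sheaf \emph{nef} if every invertible quotient of its pull-back to a smooth projective curve has nonnegative degree. Quotients and extensions of nef sheaves are nef.

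For a cone $\sC=\Spec\bigoplus\mathcal R_j$, generated in degree one, put $\sC(-\vt)=\Spec\bigoplus\mathcal R_j(j\vt)$. Call $\sC$ \emph{negative} if $\mathcal R_1$ is nef. Closed subcones, pull-backs and products of negative cones are negative. The Segre class $s(\sC)$ is the push-forward of $\sum_j\zeta^j\cap[\PP(\sC\oplus1)]$, where $\zeta=c_1(\cO(1))$. For a negative cone $\zeta$ is nef, so $s(\sC)\succeq0$. In particular $c(\cF^\vee)^{-1}$ is positive for a nef bundle $\cF$.

If $\sC$ is an integral cone in a bundle $E$, then for any line bundle $\vt$ the class $0_E^![\sC]$ is a homogeneous component of
\begin{equation}\label{Gysin}
(1-\vt)^{-1}\,c(E(-\vt))\cap s(\sC(-\vt)).
\end{equation}
This follows from $c_{\rm top}(Q)=\sum_j\vt^jc_{{\rm top}-j}(Q(-\vt))$. Take $Q=E$ if $\sC$ lies in the zero section, and $Q=E/\cO(-1)$ on $\PP(\sC)$ otherwise.

\begin{Lemma}\label{monotone}
If $\sC'\to\sC$ is a dominant morphism of integral negative cones over $V$, then $s(\sC)\preceq s(\sC')$.
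\end{Lemma}

\begin{proof}
Let $\Gamma$ be the closure of the graph of $\PP(\sC'\oplus1)\dashrightarrow\PP(\sC\oplus1)$. On $\Gamma$ the difference $\zeta'-\zeta$ is effective. A general fiber of $\Gamma\to\PP(\sC\oplus1)$, of dimension $b$ say, embeds in a fiber of $\PP(\sC'\oplus1)\to V$. So its $\zeta'$-degree is at least one. After push-forward to $V$, \eqref{telescope} gives
$$\zeta^j\cap[\PP(\sC\oplus1)]\preceq\zeta^j\zeta'^{\,b}\cap[\Gamma]\preceq\zeta'^{\,j+b}\cap[\Gamma].$$
Sum over $j$.
\end{proof}

The next lemma is a form of B\'ezout's inequality; compare \cite[\S3]{EL}.

\begin{Lemma}\label{Bezout}
Let $\cI\subset\cO_V$ be a nonzero ideal with normal cone $\sN$. If $\vt$ and $\cI(\vt)$ are nef, then $\sN(-\vt)$ is negative and $s(\sN(-\vt))\preceq(1-\vt)^{-1}\cap[V]$.
\end{Lemma}

\begin{proof}
Negativity is clear. On the blow-up of $\cI$, with exceptional divisor $E$, the class $\zeta=\vt-E$ is nef. The Segre class is the push-forward of $\sum_j\zeta^jE$, and $\zeta^jE=\zeta^j\vt-\zeta^{j+1}\preceq\vt^{j+1}$.
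\end{proof}

\subsection{Integrals on moduli of curves}
Recall that the classes $\psi_j$ on $\Mbar_{g,m}$ are nef. Each exceeds its pull-back under a forgetful map by an effective divisor.

\begin{Lemma}\label{psi}
Let $\alpha$ be an algebraic class on $\Mbar_{g,3}$. For $m\ge3$,
$$\Big|\int_{\Mbar_{g,m}}\alpha\prod\psi_j^{b_j}\Big|\le C_\alpha\,C^m\,\frac{m!}{\prod b_j!},$$
with $C$ absolute. The same holds if some $\psi_j$ are replaced by their pull-backs under forgetful maps.
\end{Lemma}

\begin{proof}
On $\Mbar_{g,3}$ the nef class $\psi_1$ is big, since $\int\psi_1^{3g}=1/(24^gg!)$. Every subvariety is a component of a complete intersection of ample divisors. So Kodaira's lemma and \eqref{telescope} give $\pm\alpha\preceq C_\alpha\psi_1^i$ for $\alpha$ of codimension $i$. By flat pull-back and \eqref{telescope}, we are reduced to pure $\psi$-integrals. For these, Aggarwal \cite[Proposition 1.2]{A} proves
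$$\int_{\Mbar_{g,m}}\prod\psi_j^{b_j}\le\Big(\frac32\Big)^{m-1}\frac{(6g+2m-5)!!}{24^g\,g!\prod(2b_j+1)!!}.$$
Finally, $(6g+2m-5)!!\le4^{3g+m}(3g)!\,m!$.
\end{proof}

\section{Equivariant Gromov-Witten invariants}\label{GW}

\subsection{The estimate}
Let $Y\subset\PP^N$, $N\ge1$, be a smooth projective variety with a linearized $\T$-action. Fix finitely many homogeneous classes $\gamma_i\in H^*_\T(Y)$. Let $Z=\Mbar_{g,n}(Y,d)$ be the stack of all stable maps of degree $d$.

The irreducible components $\mathfrak c$ of the intrinsic normal cone \cite{BF} of $Z$ over the stack $\mathfrak M_{g,n}$ of prestable curves are $\T$-invariant. Let $[\mathfrak c]$ be the contribution of $\mathfrak c$, with its multiplicity, to the equivariant virtual class.

\begin{Thm}\label{GWbound}
For $\lambda$ in a fixed compact set,
$$\sum_{\mathfrak c}\Big|\int_{[\mathfrak c]}\prod_{j=1}^n\bar\psi_j^{a_j}ev_j^*\gamma_{i_j}\Big|\le C_g\,C^{n+d}\,\frac{n!}{\prod a_j!}.$$
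Here all $a_j$ are zero if $2g-2+n\le0$.
\end{Thm}

Let $\EE$ denote the Hodge bundle. For $d=0$ the virtual class is the Euler class of $\EE^\vee\boxtimes T_Y$ on $\Mbar_{g,n}\times Y$, and the theorem follows from Lemma \ref{psi}. So assume $d\ge1$.

\subsection{The Borel construction}\label{Borel}
The integrals are homogeneous polynomials in $\lambda$ of degree at most $C(g+n+d)$. It is enough to bound their coefficients. The coefficient of $\prod\lambda_i^{M_i}$ is an integral over the associated bundle $Z_B$ on $B=\prod_{i=1}^r\PP^{M_i}$. Let $\ell_i$ be the hyperplane classes of $B$. We fix the following data, independently of $g,n,d$ and $B$.
\begin{itemize}
\item A linearization for which the bundle $\cW$ on $B$ associated to $H^0(\PP^N,\cO(1))$ is a sum of globally generated line bundles. Then $\cO(1)$ is globally generated on $Y_B$.
\item An integer $k\ge1$ such that the space $\mathsf I$ of forms of degree $k$ vanishing on $Y$ defines $Y$ as a scheme.
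\item An equivariant exact sequence $\cG_0\to\cG_1\to T_Y\to0$, where $\cG_i$ is a sum of line bundles $\cO(-k_i)\otimes\chi$, with $k_i\ge1$ and $\chi$ characters of $\T$.
\item A class $\ell=c\sum\ell_i$, with $c\ge1$ so large that $\ell\pm c_1(\chi)$ is nef for these characters and for the summands of $\cW$.
\end{itemize}
Let $s\in H^0(B,\cO(\ell))$ be the $c$-th power of a product of linear forms, one from each factor. These forms trivialize all associated bundles over $B^\circ=\{s\ne0\}$. The trivialization of $\cW$ extends to a homomorphism $\iota:\cO^{N+1}\to\cW$, and $s\iota^{-1}$ extends to a homomorphism $\cW\to\cO(\ell)^{N+1}$.

The next lemma handles insertions which need not be algebraic. Let $h_j$ be the class of $\cO(1)$ on the $j$-th factor of $(Y^n)_B$.

\begin{Lemma}\label{Wirtinger}
If $\alpha\succeq0$ on $(Y^n)_B$, then
$$\Big|\int_\alpha\gamma_{i_1}\boxtimes\dots\boxtimes\gamma_{i_n}\Big|\le C^n\int_\alpha\frac{e^{h_1+\dots+h_n}}{1-\ell}.$$
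\end{Lemma}

\begin{proof}
We may take $\alpha$ to be a subvariety. Split the tangent bundle by the Hopf connections, and use the Cartan model. Each $\gamma_i$ is represented by a fixed polynomial in the Fubini-Study forms $\ell_i$, whose coefficients are fixed vertical forms. The class $h_j$ is represented by a vertical K\"ahler form $\omega_j$ plus a nonnegative combination of the $\ell_i$.

The integrand is thus a sum of at most $C^n$ terms $\kappa\wedge\prod\ell_i^{m_i}$. Here $\kappa$ is an exterior product of forms on the $n$ factors, so its Euclidean norm is at most $C^n$. If $\kappa$ has degree $2b$, Wirtinger's theorem gives $|\kappa|\le C^n(\sum\omega_j)^b/b!$ on every complex $b$-plane. The inequality persists after wedging with the strongly positive form $\prod\ell_i^{m_i}$. Now integrate.
\end{proof}

Let $f$ be the universal map over $Z_B$, and put $L=f^*\cO(1)$ and $\EE_m=\pi_*(\omega_\pi\otimes L^m)$. Since $d\ge1$, negative powers of $L$ have no sections on any fiber. Hence $E_i=R^1\pi_*f^*\cG_i$ is a vector bundle, dual to $\bigoplus_\chi\EE_{k_i}\otimes\chi^{-1}$. The sequence
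\begin{equation}\label{presentation}
E_0\longrightarrow E_1\longrightarrow R^1\pi_*f^*T_Y\longrightarrow0
\end{equation}
is exact, where $T_Y$ now denotes the vertical tangent bundle. Moreover $R^1\pi_*f^*\ker(\cG_1\to T_Y)\to E_1$ is a resolution of $R\pi_*f^*T_Y$ by vector bundles. So the intrinsic normal cone pulls back to a cone $\sC\subset E_1$, and the virtual class is $0^!_{E_1}[\sC]$.

\subsection{A chart}
We rigidify maps by hyperplane sections, as in \cite{FP}. Given coordinates $x_0,\dots,x_N$, consider the hyperplanes $x_0=0$, $x_1=0$ and $x_0=x_1$. Let $Z^\circ\subset Z$ be the open locus where their preimages are finite, reduced, pairwise disjoint, and away from the nodes and markings. Choose the coordinates so general that $Z^\circ$ meets the support of every $\mathfrak c$. They need not be adapted to $\T$.

Ordering the three preimages gives an \'etale cover $U\to Z^\circ\times B^\circ$ of degree $(d!)^3$. It maps to
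$$\Mbar=\Mbar_{g,n+3d}\times B.$$
On the universal curve over $\Mbar$, let $D,D',D''$ be the three groups of $d$ additional markings, and fix a marking $o$ in $D'$. Write $\mathbb L_p$ for the cotangent line at a marking $p$, and put
$$\mathcal P_m=\pi_*\big(\cO(mD)/\cO(-o)\big).$$
The dual of $\mathcal P_m$ is filtered by $\cO$ and the $\mathbb L_p^j$, for $p\in D$ and $1\le j\le m$, so it is nef. Since $\cO(-o)$ has no sections on any fiber, $\pi_*\cO(mD)\to\mathcal P_m$ is injective after any base change. For $m=1$ its image is the kernel of the coboundary $\mathcal P_1\to R^1\pi_*\cO(-o)=\EE^\vee$.

Let $\PP\to\Mbar$ be the bundle of lines in $\cO\oplus\mathcal P_1^{\oplus N}$. Its hyperplane class $\xi$ is nef. There is a tautological section $u$ of $\cO(\xi)$, and there are $N$ tautological sections of $\mathcal P_1(\xi)$. Let $\cI_1$ be the ideal defined by their coboundaries. Over its zero locus they define sections $y_1,\dots,y_N$ of the line bundle
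$$\cL=\cO(D)\otimes\cO(\xi)$$
on the curve. Put $y_0=u\cdot1_D$, where $1_D$ is the canonical section of $\cO(D)$. Let $\overline U\subset\PP$, with ideal $\cI\supset\cI_1$, be defined by the further equations
$$y_1|_{D'}=0,\qquad(y_1-y_0)|_{D''}=0,\qquad F(y)=0\ \text{ for }F\in\mathsf I .$$
The assignment $u=1$, $y_j=x_j/x_0$ identifies $U$ with an open substack of $\overline U$. This is the locus where $us\ne0$, the section $y_1$ generates $\cL(-D')$, and $y_1-y_0$ generates $\cL(-D'')$. Indeed, on this locus $y$ has no base points and contracted components carry no additional markings, so $y$ defines a stable $n$-pointed map.

Choose an ample line bundle $A$ on $\Mbar_{g,3}$ such that $\EE(A)$ is globally generated on some finite cover by a variety. Pull it back to $\PP$ and define the nef classes
$$\eta=\xi+\ell,\qquad\vt=\eta+A.$$
The ideal $\cI_1$ is a quotient of $\EE(-\xi)^{\oplus N}$. The sheaf $\cI/\cI_1$ is a quotient of a sum of copies of $\cO(-\xi)$ and $\mathcal P_k^\vee(-k\xi)$. Hence $\cI(k\eta+\vt)$ is nef. If $\sN$ is the normal cone of $\overline U$ in $\PP$, Lemma \ref{Bezout} shows that $\sN(-k\eta-\vt)$ is negative and
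\begin{equation}\label{Nbound}
s\big(\sN(-k\eta-\vt)\big)\preceq(1-k\eta-\vt)^{-1}\cap[\PP].
\end{equation}

\subsection{Models for the components}
The stack $\PP$ is smooth over $\mathfrak M_{g,n}\times B$. So both $\sN|_U$ and $\sC|_U$ are affine bundles over the relative intrinsic normal cone of $U$. Their irreducible components correspond, with equal multiplicities.

For each component choose a smooth projective variety $V$ with a dense open subset $V^\circ$ which is \'etale over the reduced support of the component in $U$. After an alteration of $V$ and shrinking $V^\circ$, the natural maps from $V^\circ$ extend to morphisms
$$V\to\overline U,\qquad V\to\Mbar_{g,n+3d}(Y,d)_B,\qquad V\to\Mbar_{g,n+3d}(\PP^1,d).$$
The last one is given by $[x_0:x_1]$. We may also assume that the image of $E_0\to E_1$ on $V$ saturates to a subbundle $E'\subset E_1$.

Pull the component back to $V^\circ$, decompose it into irreducible pieces, and take closures. We obtain finitely many pairs of integral cones $\sC_\alpha\subset E_1|_V$ and $\sN_\alpha\subset\sN\times_{\overline U}V$, each dominating its base $V=V_\alpha$. Let $w_\alpha>0$ be the multiplicity of the component divided by the degree of $V^\circ$ over its support. After push-forward,
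\begin{equation}\label{weights}
\sum w_\alpha[\sC_\alpha]=(d!)^3[\sC],\qquad\sum w_\alpha[\sN_\alpha]\le[\sN]
\end{equation}
as cycles.

Fix $\alpha$. Let $f:\cC\to Y_B$ be the family of $(n+3d)$-pointed stable maps over $V$, and let $\cC\to\overline\cC$ be the stabilization of its domain. We pull back $\cL$ and $y$ from $\overline\cC$ to $\cC$. Over $V^\circ$ the two curves coincide, and there is an isomorphism $\phi:L\to\cL$ with $\phi(x_j)=y_j$. Here $x_j$ is regarded as a section of $L$ on all of $\cC$ through $\iota$. By flatness, identities between sections can be checked over $V^\circ$.

\begin{Lemma}\label{extend}
The maps $s\phi:L\to\cL(\ell)$ and $u\phi^{-1}:\cL\to L(\xi)$ are regular on $\cC$.
\end{Lemma}

\begin{proof}
The homomorphism $y\circ s\iota^{-1}:\cW\to\cL(\ell)$ kills the kernel of the surjection $\cW\to L$ over $V^\circ$, hence everywhere. It induces $s\phi$.

Next consider the family of stable maps to $\PP^1$. In any fiber, a non-contracted component has points over each of $0,1,\infty$. If such a point is not a node, it deforms to a preimage of the same value in nearby fibers, so it is one of the additional markings. The component therefore has three special points, and the domain of the family is $\overline\cC$.

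Thus locally on $\overline\cC$ we have $(y_0,y_1)=(b\bar x_0,b\bar x_1)$, where $\bar x_0,\bar x_1$ have no common zero and $\bar x_0$ vanishes on $D$. Since $y_0=u\cdot1_D$, the function $b$ divides $u$. So locally $u=b_0y_0+b_1y_1$, and then $u\phi^{-1}=b_0x_0+b_1x_1$ is regular.
\end{proof}

Restricting $s\phi$ to the $j$-th marking shows that $\eta-h_j$ is effective on $V$ for $j\le n$. The powers of $s\phi$ give homomorphisms
\begin{equation}\label{EtoF}
E_i^\vee(\vt)\longrightarrow\cF_i:=\bigoplus_\chi\pi_*\big(\omega_\pi(k_iD)\big)\otimes\chi^{-1}(k_i\eta+\vt),
\end{equation}
which are isomorphisms over $V^\circ$. The bundles $\cF_i$ are defined on $\PP$. They are strongly nef, because $\pi_*(\omega_\pi(k_iD))$ is filtered by $\EE$, a trivial bundle, and the $\mathbb L_p^j$ with $p\in D$ and $1\le j<k_i$.

\begin{Lemma}\label{stronglynef}
The bundle $E_1^\vee(\vt)$ is strongly nef on $V$.
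\end{Lemma}

\begin{proof}
It suffices to treat $\EE_m(A)$ for $m\ge1$. Given $v\in V$, choose a section $\sigma$ of $\cO(m)$ on $Y_B$ whose pull-back to $\cC_v$ has simple zeros at smooth unmarked points. This remains true over a neighborhood $V_\sigma$ of $v$. After an alteration, the zeros become further markings $p_j$ of a family of stable maps over the whole base. Adding these markings does not change $\EE_m$.

Multiplication by $\sigma$ gives $\pi_*(\omega_\pi(\sum p_j))\to\EE_m$, which is an isomorphism over $V_\sigma$. By the residue sequence, the source is an extension of a trivial bundle by $\EE$. Finitely many $V_\sigma$ cover $V$, and on a common alteration the sum of these maps is surjective.
\end{proof}

\subsection{Comparison of the cones}
Over $V^\circ$ the obstruction theory gives a map $ob$ from $\sN_\alpha$ to $R^1\pi_*f^*T_Y$, and hence to $E_1/E'$ by \eqref{presentation}. The general fiber of $\sC_\alpha$ is the preimage in $E_1$ of the image of $ob$. We identify $\sN_\alpha$ with $\sN_\alpha(-k\eta)$ over $V^\circ$ by means of the section $(us)^k$.

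\begin{Lemma}\label{ob}
The map $ob$ extends to a morphism of cones $\sN_\alpha(-k\eta)\to E_1/E'$ over $V$.
\end{Lemma}

\begin{proof}
The question is \'etale local on $\PP$, so we work over an affine chart on which $\cO(\xi)$ and $\cO(\ell)$ are trivial. The universal point of $\sN_\alpha(-k\eta)$ is a linear map $w$ from $\cI$ to the functions on this cone. The corresponding normal vector is $v=(us)^kw$.

Cover the universal curve over the chart by affine open sets, and on the $a$-th one choose a lift $y^a$ of $y$ modulo $\cI$. Then $y^a-y^b$ lies in $\cI\otimes\cL^{\oplus(N+1)}$, and $F(y^a)$ lies in $\cI\otimes\cL^k$ for $F\in\mathsf I$.

Over $U$, the $y^a$ are local extensions of $f$ to the first order neighborhood, as maps to $\PP^N$. The obstruction to extending $f$ as a map to $Y$ is their failure to glue, together with their failure to land in $Y$. Thus $ob(v)$ is represented by the \v Cech cocycle
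\begin{equation}\label{cocycle}
\Big((us)^kw(y^a-y^b),\quad F\mapsto(us)^kw(F(y^a))\Big)
\end{equation}
of the complex $f^*T_{\PP^N}\to f^*N_{Y/\PP^N}$, which is quasi-isomorphic to $f^*T_Y$.

Over all of $V$, the first term of this complex is a quotient of $\Hom(\cW,L)$. The second is a subbundle of $\Hom(\mathsf I_B,L^k)$, where $\mathsf I_B\subset\mathrm{Sym}^k\cW$ is associated to $\mathsf I$. To read \eqref{cocycle} in these bundles, we apply $\iota^{-1}$ and $\phi^{-1}$ once to the first entry and $k$ times to the second. Since $s\iota^{-1}$ and $u\phi^{-1}$ are regular, both entries are regular on the pull-back of $\cC$ to $\sN_\alpha(-k\eta)$.

The second entry lies in the subbundle, and the pair is a cocycle, because this is so over $V^\circ$. Its class in $R^1\pi_*f^*T_Y$ gives the extension.
\end{proof}

\begin{Prop}\label{compare}
On $V$ we have $s(\sC_\alpha(-\vt))\preceq c(\cF_0^\vee)^{-1}\cap s(\sN_\alpha(-k\eta-\vt))$.
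\end{Prop}

\begin{proof}
Write $\sN'=\sN_\alpha(-k\eta-\vt)$. By Lemma \ref{ob} we can form the fiber product $\Gamma$ of $\sN'$ and $E_1(-\vt)$ over $(E_1/E')(-\vt)$. It is a closed subcone of $\sN'\times_VE_1(-\vt)$, so it is negative by Lemma \ref{stronglynef}. It is a torsor over $\sN'$ under $E'(-\vt)$, so it is integral, and it dominates $\sC_\alpha(-\vt)$. The map $\cF_0^\vee\to E_0(-\vt)\to E'(-\vt)$ is generically surjective. Lemma \ref{monotone} and \cite[Example 4.1.6]{F} now give
$$s(\sC_\alpha(-\vt))\preceq s(\Gamma)=s\big(E'(-\vt)\times_V\sN'\big)\preceq s(\cF_0^\vee\times_V\sN').$$
The last class is $c(\cF_0^\vee)^{-1}\cap s(\sN')$.
\end{proof}

\subsection{Proof of Theorem \ref{GWbound}}
Write $\bar\psi^a=\prod\bar\psi_j^{a_j}$. By \eqref{Gysin} and Lemmas \ref{stronglynef} and \ref{Chern}$(a)$, the class $0^![\sC_\alpha]$ is a signed sum of pseudoeffective classes. By Lemma \ref{Wirtinger}, its contribution to the integral has absolute value at most
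$$C^n\int\frac{\bar\psi^a\,e^{h_1+\dots+h_n}\,c(E_1^\vee(\vt))}{(1-\ell)(1-\vt)}\cap s(\sC_\alpha(-\vt)).$$
The projective completion of $\sC_\alpha(-\vt)$ dominates $V$. Applying \eqref{telescope} and Lemma \ref{Chern}$(b)$ on it, we may replace each $h_j$ by $\eta$, and $E_1^\vee(\vt)$ by $\cF_1$. Next apply Proposition \ref{compare}. All the cohomology classes are now positive classes on $\PP$. Summing over $\alpha$ with \eqref{weights} and \eqref{Nbound}, we bound the sum in the theorem, for the chosen coefficient, by
$$\frac{C^n}{(d!)^3}\int_\PP\bar\psi^a\,\frac{e^{n\eta}\,c(\cF_1)}{(1-\ell)(1-\vt)(1-k\eta-\vt)\,c(\cF_0^\vee)}.$$

Regard the fraction as a power series in $\xi$, $\ell_i$, $A$, $c_i(\EE)$ and $\psi_p$, $p\in D$. Apart from $e^{n\eta}$, it is a product of at most $C(g+d)$ factors $(1+v)^{\pm1}$. Here $v$ is either a linear form whose coefficients have absolute sum at most $C$, or a series $\sum_{i\ge1}\pm c_i(\EE)(1+v')^{-i}$ with $v'$ such a form. Replace all coefficients by their absolute values, and substitute $x^i$ for each variable of degree $i$, with $x>0$ a small constant. The result is at most $C^{g+n+d}$. Since $\dim\PP\le C(g+n+d)$, the coefficients that matter have absolute sum at most $C^{g+n+d}$.

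This remains true after push-forward to $\Mbar_{g,n+3d}$. Indeed, powers of $\xi$ push forward to components of $\prod_{p\in D}(1-\psi_p)^{-N}$, and monomials in the $\ell_i$ integrate to $0$ or $1$.

The classes $A$ and $c_i(\EE)$ come from $\Mbar_{g,3}$, so for each $g$ only finitely many monomials in them are nonzero. Lemma \ref{psi} therefore gives the bound
$$C_g\,C^{n+d}\frac{(n+3d)!}{(d!)^3\prod a_j!}.$$
Since $(n+3d)!\le4^{n+3d}\,n!\,(d!)^3$, the theorem follows. \qed

\subsection{Non-compact targets}
We return to a target $X$ and its basis $\{\gamma_i\}$.

\begin{Cor}\label{GWX}
For $n\ge1$ and $\lambda\in\Omega$, with the same convention on the $a_j$,
$$\big\|\lan\gamma_{i_1}\bar\psi^{a_1},\dots,\gamma_{i_n}\bar\psi^{a_n}\ran^\infty_g\big\|_d\le C_g\,C^{n+d}\,\frac{n!}{\prod a_j!}.$$
\end{Cor}

\begin{proof}
Embed $X$ equivariantly as a closed subvariety of some $\PP^a\times\mathbb A^b$. Let $Y$ be an equivariant projective resolution of its closure in $\PP^a\times\PP^b$ which is an isomorphism over $X$. The $\gamma_i$ extend by zero to $Y$. Since $\cO(\theta)$ is ample over the affine quotient, a curve of class $\beta$ in $X$ has degree at most $Cd(\beta)$ in $Y$.

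The stacks $\Mbar_{g,n}(X,\beta)$ are disjoint open substacks of the stack of stable maps to $Y$. So each component $\mathfrak c$ meets at most one of them. If it meets one, its curves are contracted in $\PP^b$, and they lie in $X$ as soon as the first marking does. As $\gamma_{i_1}$ has compact support in $X$, the invariant of class $\beta$ is the sum of the integrals over those $[\mathfrak c]$ which meet $\Mbar_{g,n}(X,\beta)$. Apply Theorem \ref{GWbound}.
\end{proof}

\section{The $S$-operator and the $I$-function near $z=0$}\label{nearzero}
Fix a small real cube $\Omega_0\subset\mathfrak t^\circ\cap\RR^r$ which avoids the finitely many hyperplanes specified in the proof of Lemma \ref{Ibound}. Enlarge $\Omega$ to contain it. Let $K\ge2$ be a sufficiently large constant, and let $\Sigma$ be the sector $\{z\ne0:\mathrm{Im}\,z\ge|z|/2\}$.

\subsection{The $S$-operator}

\begin{Lemma}\label{Sbound}
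$(a)$ The series $S^\infty_\bt(z)$ converges on a domain $|q|,|\bt|\le\rho_0$ independent of $z$. Its sum is meromorphic in $z\ne0$, with poles as in Theorem \ref{Main}.

$(b)$ For $\lambda\in\Omega$ and $|z|\ge K$ we have $\|R(z)\|_d\le C^d$.

$(c)$ For $\lambda\in\Omega_0$ and $z\in\Sigma$ we have $\|R(z)\|_d\le C^{d+1/|z|}$.

$(d)$ The part of degree $m$ in $\bt$ of $R(z)S^\infty_\bt(z)$ is a polynomial in $1/z$ of degree at most $m$.
\end{Lemma}

\begin{proof}
By Corollary \ref{GWX} the big quantum product converges. Write $h*_0=h+\sum_{\beta\ne0}q^\beta M_\beta$, so that $\|M\|_d\le C^d$. The second equation in \eqref{QDE} gives
$$\big(d(\beta)z+\mathrm{ad}\,h\big)R_\beta=-\sum_{\beta'\ne0}M_{\beta'}R_{\beta-\beta'},$$
and a similar recursion for $S^\infty_0$. Put $b_j=\max(1,\|(jz+\mathrm{ad}\,h)^{-1}\|)$. By induction, both $\|R\|_d$ and $\|S_0^\infty\|_d$ are at most $C^d\prod_{j\le d}b_j$.

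We have $b_j=1$ when $j|z|\ge K$, which gives $(b)$. The eigenvalues of $\mathrm{ad}\,h$ are the differences $w-w'$. By Cramer's rule $b_j\le C(1+1/\Delta_j)^C$, where $\Delta_j$ is the distance from $jz$ to the set of these differences. This gives $(a)$ for $\bt=0$. If $\lambda$ is real, the differences are real, so $\Delta_j\ge j|z|/2$ for $z\in\Sigma$. Then $(c)$ follows from
\begin{equation}\label{binomial}
\prod_{j=1}^m\Big(1+\frac xj\Big)\le2^{m+x+1}\qquad(x\ge0).
\end{equation}

Finally, $RS^\infty_\bt$ solves the first equation in \eqref{QDE} and is the identity at $\bt=0$. Its coefficient of $z^{-a}$ is an $a$-fold iterated integral of the quantum product. It has order at least $a$ in $\bt$, and its majorant is at most $C^a/a!$ on a fixed domain. This proves $(d)$ and completes $(a)$.
\end{proof}

\subsection{The $I$-function}

\begin{Lemma}\label{Ibound}
The number $\nu$ is finite. Each $I_\beta$ is a rational function of $z$, with a pole of order at most $Cd(\beta)$ at infinity. For $\lambda\in\Omega_0$ and $d\ge1$ the following hold.

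$(a)$ The other poles lie in $|z|<K$, and $\|I(z)\|_d\le C^dd^{\nu d}$ for $|z|=K$.

$(b)$ If $z\in\Sigma$ and $|z|\le1/d$, then $\|I(z)\|_d\le C^{1/|z|}$.
\end{Lemma}

\begin{proof}
The $I$-function is the sum of the residues at the loci of $\CC^*$-fixed quasimaps $\PP^1\to[W/\G]$ which are constant away from $0$. These quasimaps are the maps $[\mathbb A^1/\CC^*]\to[W/\G]$ sending the open point into $X$. By \cite[\S1.4]{HL} (see also \cite[\S4]{We}) they are parametrized by the disjoint union of the schemes
$$F_\alpha=(W_\alpha\cap W^s)/P_\alpha ,$$
over conjugacy classes of cocharacters $\alpha$ of $\G$. Here $W_\alpha$ is the subscheme where $\lim_{x\to0}\alpha(x)w$ exists, and $P_\alpha$ is the parabolic subgroup of $\alpha$. The degree is $d=\lan\theta,\alpha\ran$.

Let $\mathbb T=T_W-\mathfrak g$ be the virtual tangent bundle of $[W/\G]$. On the $\alpha$-fixed locus it splits into parts $\mathbb T_i$ of $\alpha$-weight $m_i$, which we pull back to $F_\alpha$ by the limit map. By the Rees filtration, the pull-back of $\mathbb T$ to $F_\alpha\times\PP^1$ has class $\sum_i\mathbb T_i\boxtimes\cO(m_i[0])$. So the virtual tangent bundle of the graph space restricts on $F_\alpha$ to
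\begin{equation}\label{tangent}
\sum_{m_i\ge0}\ \sum_{l=0}^{m_i}\mathbb T_i\otimes\CC_{lz}\ -\sum_{m_i<0}\ \sum_{l=m_i+1}^{-1}\mathbb T_i\otimes\CC_{lz}.
\end{equation}

Embed $W$ in a representation of $\G\times\T$, and choose a finite dimensional subrepresentation generating its ideal. Take $\alpha$ in a fixed maximal torus of $\G$. Then the $m_i$ are values on $\alpha$ of weights from a fixed finite set. The signs of these weights and of their differences divide the cocharacters into finitely many relatively open cones. Within one cone, the $\T$-scheme $F_\alpha$, its map to $X$, the classes $\mathbb T_i$ and the signs of the $m_i$ do not change.

If $F_\alpha\ne\emptyset$, some stable point has a limit under every cocharacter in the closure of the cone. By King's criterion \cite{K}, $\theta$ is positive on this closure minus the origin. Thus $\|\alpha\|\le Cd$ and $|m_i|\le Cd$. In particular only polynomially many $\alpha$ have degree $d$. Since $\beta(\det T_W)=\sum m_i\,\mathrm{rk}\,\mathbb T_i$, the number $\nu$ is finite.

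Now compute $\int I_\beta\gamma_j$ by virtual localization \cite{GP} for $\T\times\CC^*$. The components of $F_\alpha^\T$ are projective. Their virtual classes depend only on the scheme and on the $K$-class of the fixed part of \eqref{tangent}, by \cite[Theorem 4.6]{Si}. So the components, their virtual classes, and the factors with $l=0$ range over a finite set. We choose $\Omega_0$ away from the poles of these factors.

The remaining factors are
$$\Big((w+lz)^{\mathrm{rk}\,\mathbb T_{i,w}}\sum_j\frac{c_j(\mathbb T_{i,w})}{(w+lz)^j}\Big)^{\mp1},$$
where $l\ne0$ runs as in \eqref{tangent}, and $\mathbb T_{i,w}$ is the part of $\T$-weight $w$. The weights $w$ and the nilpotent classes $c_j(\mathbb T_{i,w})$, $j>0$, range over a finite set. This gives the assertions on poles.

For $|z|=K$, each factor is $(lz)^{\mp\mathrm{rk}\,\mathbb T_{i,w}}$ times a class of bounded norm. For $m\le Cd$, the ratio $m!/d^m$ lies between $C^{-d}$ and $C^d$. So the product has norm at most $C^dd^{-\beta(\det T_W)}$, which proves $(a)$.

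In case $(b)$, the number $w(\lambda)$ is real, so $|lz|/2\le|w+lz|\le C$. Each factor then has norm at most $C(1+1/|lz|)^C$. We conclude by \eqref{binomial} and $d\le1/|z|$.
\end{proof}

\subsection{Cancellation of poles}\label{cancel}
In view of Theorem \ref{Zhou} and \eqref{ancestor}, the series to be controlled is
$$\Theta^\ke(z)=[R(z)\mu^\ke(z)]_+=\sum_{a\ge0}\Theta^\ke_a\,z^a .$$

\begin{Prop}\label{Theta}
For all $\ke\ge0+$, $d\ge1$ and $\lambda\in\Omega$,
$$\sum_{a\ge0}\frac{\|\Theta^\ke_a\|_d}{a!}\le C^d\,\delta_\ke^{-d}.$$
\end{Prop}

\begin{proof}
The coefficients of $\mu^\ke$ and $S^\infty_0$ are defined by proper push-forwards, without $\T$-localization. So the coefficient of $q^\beta$ in $\Theta^\ke_a$ lies in $H^*_\T(X)$. It has complex degree $1-a-\beta(\det T_W)\le Cd$. Its pairings with the $\gamma_i$ are therefore polynomials in $\lambda$ of degree at most $Cd$. By the Bernstein-Walsh inequality we may assume $\lambda\in\Omega_0$.

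Suppose first that $\ke>0$. Since $R$ is a power series in $1/z$,
$$\Theta^\ke=\Big[zR(z)\sum_{0<d(\beta)\le1/\ke}q^\beta I_\beta(z)\Big]_+ .$$
By Lemmas \ref{Sbound}$(b)$ and \ref{Ibound}$(a)$, the degree $d$ part of the expression in brackets has norm at most $C^d\delta_\ke^{-d}$ on $|z|=K$. Cauchy's inequality gives the claim.

Now let $\ke=0+$. The string equation gives $R(z)\one=\one+O(1/z^2)$, so
$$\Theta^{0+}=[z\Phi]_+-z\one,\qquad\text{where }\Phi=R(z)I(z).$$
By \eqref{Birkhoff}, $\Phi=R\,S^\infty_\tau(P^{0+}|_{\bt=0})$ with $\tau=\tau^{0+}(0)=O(q)$. By Lemma \ref{Sbound}$(d)$, the degree $d$ part of $\Phi$ is therefore a \emph{Laurent polynomial} in $z$, with exponents at least $-d$. By Lemma \ref{Ibound} its exponents are at most $Cd$.

On the arc $\Sigma\cap\{|z|=1/d\}$, Lemmas \ref{Sbound}$(c)$ and \ref{Ibound}$(b)$ bound the parts of degree at most $d$ of $R$ and $I$ by $C^d$. So $\|\Phi(z)\|_d\le C^d$ on this arc. The Bernstein-Walsh inequality in the variable $dz$ gives a bound of the same form on the whole circle $|z|=1/d$. Hence the coefficient of $z^a$ has norm at most $C^dd^a$. Since $\sum_ad^a/a!=e^d$, the claim follows.
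\end{proof}

\section{The main theorems}

\subsection{Proof of Theorem \ref{Estimate}}
Expand the invariant by Theorem \ref{Zhou}. In degree $d$ only the terms with $k\le d$ occur.

Consider first the terms with $k=0$ in which $n=0$ or $(g,n)=(0,2)$. For $d\ge1$, the divisor equation reduces them to invariants with one more marking, at the cost of a factor $C^{1+\sum a_j}$. For $d=0$ they are absorbed in $C_g$.

To every other term apply \eqref{ancestor}. The insertion $\mu^\ke(-\psi)$ becomes $\Theta^\ke(-\bar\psi)$. The insertion $\gamma_i\psi^a$ becomes a polynomial in $\bar\psi$. By Lemma \ref{Sbound}$(b)$, its coefficients of $q$-degree $d'$ have total norm at most $C^{1+a+d'}$.

There are at most $2^{n+k+d}$ ways to distribute the degree $d$ among the $n+k$ insertions and the moduli space. The factors $1/a!$ in Corollary \ref{GWX} match those in Proposition \ref{Theta}. So the $k$-th term is bounded by
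$$C_g\,C^{\,n+k+d+\sum a_j}\,\delta_\ke^{-d}\,\frac{(n+k)!}{k!}.$$
Since $(n+k)!/k!\le2^{n+k}n!$, summing over $k\le d$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{Main}}
Every term of $\tau^\ke(\bt)-\bt$ has $d\ge1$. Let $\rho$ be small and consider the domain $|q|\le\rho\delta_\ke$, $|\bt|\le\rho$. By Theorem \ref{Estimate} for $g=0$, the majorants of this difference and of its first $\bt$-derivatives are at most $C\rho$ there, with $C$ independent of $\ke$ and $\rho$. For small $\rho$ the differential of $\tau^\ke$ is thus within $1/2$ of the identity on a convex set. This proves $(i)$.

Decrease $\rho$ so that $\rho$ and the majorant of $\tau^\ke$ are less than the radius $\rho_0$ of Lemma \ref{Sbound}$(a)$. Then the substitution of $\tau^\ke$ into $S^\infty$ converges absolutely and may be rearranged. By \eqref{formal} the rearranged series is $S^\ke_\bt(z)$. This proves $(ii)$. \qed

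\subsection{Proof of Theorem \ref{Sharp}}
Put $k=\nu+1$. Let $\G=(\CC^*)^2$ act on $W=\CC^5$ with weights
$$(1,0),\ (1,0),\ (-1,0),\ (0,1),\ (0,-k),$$
and let $\theta=(1,1)$. Then $X$ is the product of $\CC$ and the total space of $\cO_{\PP^1}(-1)$. Let $\T=(\CC^*)^3$ scale the second, third and fifth coordinates. We have $H^*_\T(X)=\CC[\lambda][H]/(H(H-\lambda_1))$. Givental's formula (\cite{Gi}, \cite[Theorem 5.4]{CCK}) reads
$$I_{(a,b)}=\frac{\prod_{j=0}^{a-1}(\lambda_2-H-jz)}{\prod_{j=1}^a(H+jz)(H-\lambda_1+jz)}\cdot\frac{\prod_{j=0}^{kb-1}(\lambda_3-jz)}{b!\,z^b}.$$
Here $d(\beta)=a+b$ and $\beta(\det T_W)=a-\nu b$, so the exponent of this target is $\nu$.

Suppose that $\tau^\ke$ converges on $|q|\le\rho_1$, $|\bt|\le\rho$ for $\lambda\in\Omega$. In the basis $\one,H$, its coefficients of degree $d$ are polynomials in $\lambda$ of degree at most $1+\nu d$. By the Bernstein-Walsh inequality, it then converges at $\lambda=(1,1,-1)$ on $|q|\le\rho_1/C$, $|\bt|\le\rho/C$. We fix this $\lambda$, and use the values at $H=0$ and $H=1$ as coordinates on cohomology.

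The series $zP^\ke$ has no $z^0$-term. So \eqref{Birkhoff} gives, for $\tau=\tau^\ke(\bt)$,
\begin{equation}\label{inverse}
\bt=\tau-\big[S^\infty_\tau(z)^{-1}\mu^\ke(z)\big]_{z^0}.
\end{equation}
Write $\tau=\tau_0\one+\tau_1H$. By the string and divisor equations, $(S^\infty_\tau)^{-1}=R(q_1e^{\tau_1},z)\,e^{-\tau/z}$. Each $1/z$-coefficient of $R$ is a polynomial in $q_1$, for degree reasons. For $\ke>0$ the series $\mu^\ke$ is a polynomial. Hence the right side of \eqref{inverse} is an entire function of $(q,\tau)$.

Nonconstant complete curves lie in the divisor $\PP^1\times\CC$, whose class $\lambda_2-H$ vanishes at $H=1$. So $R$ does not change the value of a class at $H=1$. By \eqref{inverse}, $\tau|_{H=1}$ is then independent of $x=\bt|_{H=0}$.

Put $\bt|_{H=1}=0$ and $\varphi(x)=\tau|_{H=0}$. For each $q$, equation \eqref{inverse} provides a left inverse of $\varphi$, so $\varphi$ is injective on $|x|<\rho/C$. By Bieberbach's inequality for univalent functions,
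$$B^\ke(q):=\varphi''(0)/\varphi'(0)$$
is holomorphic and bounded by $4C/\rho$ on $|q_1|,|q_2|<\rho_1/C$.

Let $m=\lfloor1/\ke\rfloor\ge4$ and $\beta=(1,m)$. By \eqref{inverse}, $\tau^{0+}-\tau^\ke$ has no terms of degree at most $m$, and its coefficient of $q^\beta$ is $[e^{-\bt/z}zI_\beta]_{z^0}$. Define $B^{0+}$ from $\tau^{0+}$ in the same way as $B^\ke$. Then $B^{0+}_\beta-B^\ke_\beta$ is the coefficient of $z^2$ in
\begin{equation}\label{large}
zI_\beta|_{H=0}=\pm\frac1{z-1}\cdot\frac{\prod_{j=0}^{km-1}(1+jz)}{m!\,z^m}.
\end{equation}
Both fractions have nonnegative coefficients at $z=\infty$. So this coefficient has absolute value at least $(km-1)!/m!\ge m^{\nu m-1}$.

On the other hand $|B^{0+}_\beta|\le C^m$, since $\tau^{0+}$ converges at our $\lambda$ by Theorem \ref{Main} and the Bernstein-Walsh inequality. Cauchy's inequality for $B^\ke$ now gives
$$(\rho_1/C)^{m+1}\,\big(m^{\nu m-1}-C^m\big)\le4C/\rho .$$
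For large $m$ this forces $\rho_1\le Cm^{-\nu}$, as claimed. \qed

\begin{Rmk}\label{diverge}
The coefficient of $z^0$ in \eqref{large} is also at least $m^{\nu m-1}$ in absolute value. So the series $\mu^{0+}(0)$ diverges in this example. It is the term of Zhou's formula for $\tau^{0+}(0)$ which comes from constant maps with one insertion of $\mu^{0+}$. Its divergence is cancelled by terms of positive degree, as Proposition \ref{Theta} shows.
\end{Rmk}

\end{document}
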